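\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Co}{\mathcal{C}_o}
\newcommand{\Fo}{\mathcal{F}_o}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Centro-affine normal flows of arbitrary convex bodies]{Arbitrary convex bodies under the centro-affine normal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behavior of convex bodies contracting by any positive power of the centro-affine curvature, without assumptions of pinching, symmetry or smoothness. If the Mahler volume never exceeds that of the ball, the solution shrinks to the origin, and the rescaled solution converges smoothly, at an explicit rate, to an ellipsoid. Otherwise the boundary reaches the origin while the volume stays bounded away from zero. The first alternative holds for all origin-symmetric bodies and for a suitable translate of every convex body. We also show that there are exactly two compact, strictly convex ancient solutions, up to the invariances of the flow.
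\end{abstract}
\maketitle

\section{Introduction}
We work in $\mathbb{R}^{n+1}$, $n\geq1$, with unit ball $B$ and unit sphere $\Sn$. Volume is denoted by $V$, and $\omega:=V(B)$. By a \emph{convex body} we mean a compact convex set with interior points. Let $\Co$ be the space of convex bodies having the origin as an interior point, with the Hausdorff metric. Let $\Fo\subset\Co$ consist of the bodies whose boundary is smooth and has positive principal curvatures. The polar body of $K\in\Co$ is $K^\ast=\{y:\langle x,y\rangle\leq1\text{ for all }x\in K\}$, and $V(K)V(K^\ast)$ is the \emph{Mahler volume} of $K$. By the Blaschke--Santal\'o inequality, it is at most $\omega^2$ if the centroid of $K$ is the origin.

Let $s=s_K$ be the support function of $K\in\Fo$. For a function $f$ on $\Sn$ put $\rr[f]:=\bar\nabla^2f+f\bar g$, where $\bar g$ is the round metric and $\bar\nabla$ its connection. The eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ of $\rr:=\rr[s]$ are the principal radii of $\partial K$. Their product $S_n$ is the reciprocal of the Gauss curvature $\mathcal K$, and the centro-affine curvature is
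\[
\kappa:=\frac{\mathcal K}{s^{n+2}}=\frac1{s^{n+2}S_n}.
\]
Given $\beta>0$, we study families $\{K_t\}_{[0,T)}$ whose support functions satisfy
\begin{equation}\label{flow}
\partial_ts=-s\kappa^\beta .
\end{equation}
Here $T$ is the maximal time of existence in $\Fo$. For $\beta=\frac p{p+n+1}$ this is Stancu's $p$ centro-affine normal flow \cite{S}, and $p=\infty$ corresponds to $\beta=1$. The solution depends continuously on $K_0$ in the Hausdorff metric, and it extends uniquely by continuity to all $K_0\in\Co$ (Lemma \ref{lem:general}). For non-smooth $K_0$, the word solution refers to this extension. Throughout,
\[
h:=2(n+1)\beta .
\]

For $p=1$, \eqref{flow} is the affine normal flow, and Andrews \cite{A96} proved that every convex body contracts to a point and becomes ellipsoidal. For $p>1$ the speed depends on the position of the origin. Convergence modulo $SL(n+1)$ of smooth, origin-symmetric solutions was obtained by Ivaki \cite{I14} for $n=1$, and by Ivaki and Stancu \cite{IS} for $p<\frac{n+1}{n-1}$. For the remaining finite values of $p$, the following is known.

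\begin{theorem}\cite{I15}\label{thm:old}
Let $n\geq2$ and $p\geq\frac{n+1}{n-1}$. There is $\varepsilon>0$ with the following property. If $K_0\in\Fo$ is origin-symmetric and $V(K_0)V(K_0^\ast)>\omega^2/(1+\varepsilon)$, then $(h(T-t))^{-1/h}K_t$ converges to $B$ in $C^\infty$, sequentially and modulo $SL(n+1)$.
\end{theorem}

Later, Ivaki \cite{I16} treated the endpoint $p=\infty$ for all $K_0\in\Fo$ with centroid at the origin, by means of an entropy built from Petty's curvature image. A related flow with speed $s\log\kappa$ was studied by Jiang, Qu and Yang \cite{JQY}. We know of no earlier work that removes the pinching from Theorem \ref{thm:old}, or that proves convergence for general non-symmetric bodies when $1<p<\infty$. Our main result covers all powers and all bodies.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $\beta>0$ and $K_0\in\Co$. The solution $\{K_t\}_{[0,T)}$ of \eqref{flow} satisfies exactly one of the following.
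\begin{enumerate}
\item[(a)] $V(K_t)V(K_t^\ast)\leq\omega^2$ for all $t$. The bodies $K_t$ belong to $\Fo$ for $t$ close to $T$, and there is an origin-centered ellipsoid $E$ of volume $\omega$ such that, for every $k$,
\[
\left\|(h(T-t))^{-1/h}s_{K_t}-s_E\right\|_{C^k(\Sn)}=O\left((T-t)^{\frac{n+4}{2(n+1)}}\right)\quad\text{as }t\to T.
\]
\item[(b)] $V(K_t)V(K_t^\ast)\to\infty$, and $K_t$ converges to a convex body of positive volume that has the origin on its boundary.
\end{enumerate}
If $K_0$ is origin-symmetric, then \textup{(a)} holds, and the exponent improves to $\frac{n+5}{n+1}$.
\end{theorem}

No subsequences or time-dependent linear maps appear in (a). Moreover, every solution that shrinks to the origin is asymptotically ellipsoidal.

Call an interior point $x$ of a convex body $K$ a \emph{center} of $K$ if the solution starting at $K-x$ satisfies (a). Points close to $\partial K$ are never centers, because $V((K-x)^\ast)$ is large there. So a choice of origin cannot be avoided. It is also all that is needed.

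\begin{theorem}\label{thm:center}
For every $\beta>0$, every convex body $K$ has a center. Suppose that $\partial K$ is smooth and positively curved. Then the center is unique if $n=1$. In any dimension, each center lies on the mirror of each affine reflection preserving $K$; in particular, the center is unique if these mirrors have only one common point.
\end{theorem}

We do not know whether the center is unique for every body when $n\geq2$.

Our estimates also apply backward in time. The compact convex ancient solutions of the affine normal flow are ellipsoids, by Loftin and Tsui \cite{LT} and Chen \cite{Chen}. For $p>1$, the origin-symmetric planar ancient solutions were classified in \cite{Ianc}, and Chen \cite{Chen} indicated an extension to the origin-symmetric setting of \cite{IS}. Without symmetry there is precisely one more solution.

\begin{theorem}\label{thm:ancient}
Let $n\geq1$ and $\beta>0$. Up to time translations and linear transformations (with the change of time \eqref{inv}), there are exactly two maximal ancient solutions $\{K_t\}_{(-\infty,T)}\subset\Fo$ of \eqref{flow}. One is the shrinking ball. The other is rotationally symmetric about an axis and ends as in Theorem \textup{\ref{thm:main}(b)}.
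\end{theorem}

The proof of Theorem \ref{thm:old} uses Stancu's monotonicity of the Mahler volume to preserve the pinching. We use the size of its derivative instead, in two ways. Above the value $\omega^2$, the derivative is so large that the origin is reached before the volume can vanish; this is expressed by a new monotone quantity. Below $\omega^2$, the derivative must become small, and this forces the body to be close to an ellipsoid. The second step needs no curvature estimates. Identifying limit shapes from a monotone quantity without higher regularity is an idea also used in \cite{I16}.

Section 2 contains the basic estimates and the construction of solutions from non-smooth bodies. Section 3 is devoted to the Mahler volume. In Section 4 we bound the curvature of solutions that are close to a ball. Theorems \ref{thm:main}, \ref{thm:center} and \ref{thm:ancient} are proved in Sections 5, 6 and 7.

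\section{Basic properties of the flow}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $\beta$. Constants implicit in asymptotic statements may depend on the solution. We put
\[
a:=1-(n+2)\beta<1,\qquad \rho:=\kappa^\beta,\qquad \sigma:=s\rho=s^aS_n^{-\beta}.
\]
We write $\rr^{ij}$ for the inverse of $\rr$, and $\mathcal H=\sum1/\lambda_i$. Equation \eqref{flow} is strictly parabolic on $\Fo$, so smooth solutions exist for a short time and are unique.

A map $A\in GL(n+1)$ multiplies $\kappa$, at corresponding points, by $|\det A|^{-2}$. Hence, together with $K_t$,
\begin{equation}\label{inv}
t\mapsto AK_{|\det A|^{-2\beta}t}
\end{equation}
is a solution. Origin-centered balls evolve with radius $(R_0^h-ht)^{1/h}$. The difference $w$ of the support functions of two smooth solutions satisfies
\begin{equation}\label{diff}
\partial_tw=\A^{ij}\rr[w]_{ij}+bw,\qquad \A^{ij}=\beta\int_0^1\sigma\rr^{ij}\,d\vartheta,\quad b=-a\int_0^1\rho\,d\vartheta,
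\end{equation}
where the integrands are evaluated along the segment joining the two support functions. In particular, inclusions between solutions are preserved. Since $\partial_t\rr=-\rr[\sigma]$, we also have
\begin{equation}\label{P}
P:=\partial_t\log\sigma=-a\rho+\beta\rr^{ij}\rr[\sigma]_{ij}.
\end{equation}

The first part of the next lemma is Tso's argument \cite{Tso}. For the $p$-flows both parts are in \cite{IS,I15}. We give proofs valid for all $\beta>0$.

\begin{lemma}\label{lem:est}
Let $\{K_t\}_{[0,t_1]}\subset\Fo$ be a solution with $0<R_-\leq s\leq R_+$.
\begin{enumerate}
\item[(i)] We have $\sigma\leq C\big(1+t^{-\frac{n\beta}{n\beta+1}}\big)$, with $C=C(n,\beta,R_\pm)$.
\item[(ii)] Suppose that $0<c_1\leq\sigma\leq c_2$, and let $0<\delta<t_1$. Then $\lambda_1^{-1}$ and each derivative of $s$ are bounded on $[\delta,t_1]$ in terms of $n,\beta,R_\pm,c_1,c_2,\delta$ and the order of the derivative.
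\end{enumerate}
\end{lemma}
\begin{proof}
In this proof constants may depend on the listed quantities.

(i) At a spatial maximum of $\Psi:=\sigma/(s-R_-/2)$ we have $\rr[\sigma]\leq\Psi(\rr-\frac12R_-\bar g)$. By \eqref{P} and $\rho\leq\Psi$,
\[
\partial_t\log\Psi=P+\Psi\leq\Psi\left(1+|a|+n\beta-\tfrac12\beta R_-\mathcal H\right).
\]
Moreover $\mathcal H\geq nS_n^{-1/n}\geq c\Psi^{1/(n\beta)}$. Thus $\Psi_{\max}'\leq\Psi_{\max}^2(C-c\Psi_{\max}^{1/(n\beta)})$, which gives (i).

(ii) The hypotheses bound $S_n$ above and below. For $n=1$ this bounds the radius of curvature. Let $n\geq2$. At a spatial maximum of $\lambda_n$, choose an orthonormal frame diagonalizing $\rr$, with $\rr_{11}=\lambda_n$. We use the concavity of $\log\det$, the bound $|\bar\nabla s|\leq R_+$, and the identity $\bar\nabla_1\bar\nabla_1\rr_{ii}=\bar\nabla_i\bar\nabla_i\rr_{11}+\rr_{ii}-\rr_{11}$. They give
\begin{align*}
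\sigma^{-1}\partial_t\rr_{11}\leq-\bar\nabla_1\bar\nabla_1\log\sigma
&\leq C(1+\lambda_n)+\beta\sum_i\rr^{ii}\bar\nabla_1\bar\nabla_1\rr_{ii}\\
&\leq C(1+\lambda_n)+\beta(n-\lambda_n\mathcal H).
\end{align*}
Since $\mathcal H\geq(\lambda_n/S_n)^{1/(n-1)}$, it follows that $\lambda_n\leq C(1+t^{1-n})$. The lower bound on $S_n$ then bounds $\lambda_1$ from below. The equation $\partial_ts=-s^aS_n^{-\beta}$ is now uniformly parabolic on $[\delta/2,t_1]$, and it is concave in $\bar\nabla^2s$. Krylov's $C^{2,\alpha}$ estimate \cite{K} and the Schauder estimates finish the proof.
\end{proof}

\begin{lemma}\label{lem:T}
Let $K_0\in\Fo$. Then $T<\infty$, $\min s(\cdot,t)\to0$ as $t\to T$, and
\begin{equation}\label{minmax}
\min\rho(\cdot,t)\leq\frac1{h(T-t)}\leq\max\rho(\cdot,t).
\end{equation}
\end{lemma}
\begin{proof}
An enclosing ball shows that $T<\infty$. At a spatial minimum of $\rho$ we have $\rr[\sigma]\geq\rho\,\rr$, and so
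\[
\partial_t\log\rho=P+\rho\geq(1-a+n\beta)\rho=h\rho.
\]
The inequality is reversed at a maximum. Hence $(1/\rho_{\min})'\leq-h\leq(1/\rho_{\max})'$. This gives the first half of \eqref{minmax}, and shows that $\rho_{\min}$ increases.

If $s$ had a positive lower bound on $[0,T)$, then $\sigma$ would be bounded below, and Lemma \ref{lem:est} would extend the solution beyond $T$. So $\min s\to0$. Finally, if $1/\rho_{\max}>h(T-t)$ at some time $t$, then $\rho=-\partial_t\log s$ stays bounded up to $T$. This contradicts $\min s\to0$.
\end{proof}

For $K\in\Fo$ we abbreviate $V=V(K)$ and $V^\ast=V(K^\ast)$, and we average with respect to the cone-volume measure:
\[
\langle f\rangle:=\frac1{(n+1)V}\int_{\Sn}f\,sS_n\,dz .
\]
As $V^\ast=\frac1{n+1}\int s^{-(n+1)}dz$, we have $\langle\kappa\rangle=V^\ast/V$. Along the flow,
\begin{equation}\label{vol}
\frac d{dt}\log V=-(n+1)\langle\kappa^\beta\rangle,\qquad
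\frac d{dt}\log V^\ast=(n+1)\frac{\langle\kappa^{1+\beta}\rangle}{\langle\kappa\rangle}.
\end{equation}
By Jensen's inequality, $\frac d{dt}\log(V^\ast/V)\geq(n+1)(V^\ast/V)^\beta$. Integrating this, and comparing with an inscribed ball, we obtain
\begin{equation}\label{life}
(\min s_{K_t})^h\leq h(T-t)\leq2\left(\frac{V(K_t)}{V(K_t^\ast)}\right)^\beta.
\end{equation}
Also, if $K\in\Co$ and $K\subseteq RB$, then $K^\ast$ contains $R^{-1}B$ and the points $z/s_K(z)$. Therefore
\begin{equation}\label{cone}
V(K^\ast)\geq\frac{c}{R^n\min s_K}.
\end{equation}

\begin{lemma}\label{lem:general}
The maximal time $T(K_0)$ extends to a positive continuous function on $\Co$. The map $(K_0,t)\mapsto K_t$ extends to a continuous map from $\{(K_0,t):K_0\in\Co,\ 0\leq t<T(K_0)\}$ to $\Co$. The extended solutions satisfy \eqref{inv} and \eqref{life}, and the solution starting at $K_{t_0}$ is $K_{t_0+t}$. As $t\to T$, we have $\min s_{K_t}\to0$ and $V(K_t^\ast)\to\infty$.
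\end{lemma}
\begin{proof}
If $K_0,L_0\in\Fo$ and $K_0\subseteq\lambda L_0$, then comparison, \eqref{inv} and Lemma \ref{lem:T} give
\begin{equation}\label{scal}
T(K_0)\leq\lambda^hT(L_0),\qquad K_t\subseteq\lambda L_{\lambda^{-h}t}.
\end{equation}
Now let $K_0^j\in\Fo$ converge to $K_0\in\Co$. Then $K_0^i\subseteq\lambda_{ij}K_0^j$ with $\lambda_{ij}\to1$ as $i,j\to\infty$. So $T(K_0^j)$ converges to some $T\in(0,\infty)$.

Fix $t_1<T$. By \eqref{life} and \eqref{cone}, for large $j$ the support functions of $K_t^j$ have uniform positive upper and lower bounds on $[0,t_1]$. They are equicontinuous in $t$, because the bound in Lemma \ref{lem:est}(i) is integrable. As $t_1<T$ is arbitrary, \eqref{scal} shows that they converge locally uniformly on $[0,T)$. Interlacing two sequences shows that the limit depends only on $K_0$, and a diagonal argument gives continuity.

Properties \eqref{inv} and \eqref{life} pass to the limit, and so does the statement about $K_{t_0}$. The last assertion follows from \eqref{life} and \eqref{cone}.
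\end{proof}

\section{Bounding the Mahler volume}
Define the $GL(n+1)$ invariant quantities
\[
m(K):=\log\frac{V(K)V(K^\ast)}{\omega^2}\quad(K\in\Co),\qquad
\D(K):=\frac{\langle\kappa^{1+\beta}\rangle}{\langle\kappa\rangle\langle\kappa^\beta\rangle}-1\quad(K\in\Fo).
\]
Along a smooth solution, $\ell:=-\log V(K_t)$ is strictly increasing, and \eqref{vol} gives
\begin{equation}\label{dm}
\frac{dm}{d\ell}=\D .
\end{equation}
With $f:=\kappa/\langle\kappa\rangle$ we have
\begin{equation}\label{cov}
\D\,\langle f^\beta\rangle=\big\langle(f-1)(f^\beta-1)\big\rangle\geq0 .
\end{equation}
Thus $m(K_t)$ is non-decreasing, as was shown for the $p$-flows by Stancu \cite{S}. By Lemma \ref{lem:general} this also holds for non-smooth solutions. The following strengthening is responsible for the dichotomy in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:mono}
Let $\gamma:=\frac1{n+1}\min\{1,(n+2)\beta\}$. Along every solution of \eqref{flow}, the quantity
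\[
\mathcal E(K_t):=V(K_t)^\gamma-\left(\frac{\omega^2}{V(K_t^\ast)}\right)^\gamma=V(K_t)^\gamma\left(1-e^{-\gamma m(K_t)}\right)
\]
is non-decreasing.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:general} we may assume that the solution is smooth. By \eqref{dm},
\[
\frac{d\mathcal E}{d\ell}=\gamma V^\gamma\left(e^{-\gamma m}(1+\D)-1\right).
\]
So it suffices to prove that $\log(1+\D)\geq\gamma m$ for all $K\in\Fo$. This is clear if $m\leq0$. Let $m>0$, and rescale so that $V=\omega$.

The function $\psi(q):=\log\langle\kappa^q\rangle$ is convex, with $\psi(0)=0$ and $\psi(1)=m$. Put $q_0:=\frac1{n+2}$. The affine isoperimetric inequality \cite[Section 10.5]{Sch} holds for any position of the origin, and states that
\[
\int_{\Sn}S_n^{\frac{n+1}{n+2}}dz\leq(n+1)\,\omega^{\frac2{n+2}}V^{\frac n{n+2}}.
\]
Since $\kappa^{q_0}sS_n=S_n^{(n+1)/(n+2)}$, this means that $\psi(q_0)\leq0$. Let $q_1:=\min\{\beta,q_0\}$. By convexity, $\psi(q_1)\leq0$, and $\psi(1+q)-\psi(q)$ is non-decreasing in $q$. Hence
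\begin{align*}
\log(1+\D)&=\psi(1+\beta)-\psi(\beta)-\psi(1)\geq\psi(1+q_1)-\psi(1)\\
&\geq q_1\frac{\psi(1)-\psi(q_0)}{1-q_0}\geq\frac{q_1m}{1-q_0}=\gamma m.\qedhere
\end{align*}
\end{proof}

By John's theorem, each $K\in\Co$ has a linear image $K'$ with $y+B\subseteq K'\subseteq y+(n+1)B$ for some $y$. As $K'$ contains the origin, $K'\subseteq2(n+1)B$. Also $V(K')\geq\omega$, so \eqref{cone} gives
\begin{equation}\label{john}
m(K)\geq-C,\qquad\text{and}\qquad cB\subseteq K'\subseteq2(n+1)B\quad\text{if }m(K)\leq1.
\end{equation}

We use Petty's theorem \cite{Petty} in a form that assumes no regularity.

\begin{theorem}\cite{DM}\label{thm:petty}
If the surface area measure of $K\in\Co$ is a constant multiple of $s_K^{-(n+2)}dz$, then $K$ is an ellipsoid.
\end{theorem}

Such an ellipsoid is origin-centered. Indeed, its origin-centered translate satisfies an equation of the same form and has the same surface area measure, so the two support functions are proportional.

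\begin{lemma}\label{lem:rigid}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $K\in\Fo$, $m(K)\leq1$ and $\D(K)\leq\eta$, then $B\subseteq AK\subseteq(1+\varepsilon)B$ for some $A\in GL(n+1)$.
\end{lemma}
\begin{proof}
Let $K_j\in\Fo$ satisfy $m(K_j)\leq1$ and $\D(K_j)\to0$. By \eqref{john}, after applying linear maps and passing to a subsequence, $K_j\to K\in\Co$. It suffices to show that $K$ is an origin-centered ellipsoid.

Put $g(x):=(x-1)(x^\beta-1)$. For $x\geq0$ and $\delta>0$ we have
\[
x^\beta\leq2^\beta+Cg(x),\qquad|x-1|\leq\delta+C_\delta\,g(x).
\]
Let $f_j$ be the function $f$ of \eqref{cov} for $K_j$. The first inequality and \eqref{cov} give $\langle g(f_j)\rangle\to0$. The second then gives
\[
(n+1)\langle|f_j-1|\rangle=\int_{\Sn}\left|\frac{s_{K_j}^{-(n+1)}}{V(K_j^\ast)}-\frac{s_{K_j}S_n(K_j)}{V(K_j)}\right|dz\to0 .
\]
The support functions converge uniformly to $s_K>0$, and the surface area measures converge weakly. So the surface area measure of $K$ is $\frac{V(K)}{V(K^\ast)}s_K^{-(n+2)}dz$, and Theorem \ref{thm:petty} applies.
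\end{proof}

\section{Two-sided bounds on the curvature}
As in \cite{I15}, we derive a lower bound on the speed from a Harnack inequality and the displacement of the support function. This method goes back to Smoczyk \cite{Sm} and Andrews and McCoy \cite{AM}, and the computation below follows Andrews \cite{A94}. A non-sharp form is enough for us.

\begin{lemma}\label{lem:harnack}
If a smooth solution satisfies $\rho\leq C_0$ on $[t_0,t_1]$, then $\partial_t\log\sigma\geq-C_0-\frac1{t-t_0}$ on $(t_0,t_1]$.
\end{lemma}
\begin{proof}
Differentiate \eqref{P}, using $\partial_t\rho=\rho(P+\rho)$ and $\partial_t\rr^{ij}=\rr^{ik}\rr^{jl}\rr[\sigma]_{kl}$:
\[
\partial_tP=-a\rho(P+\rho)+\beta\rr^{ik}\rr^{jl}\rr[\sigma]_{ij}\rr[\sigma]_{kl}+\beta\rr^{ij}\rr[\sigma P]_{ij}.
\]
The middle term is non-negative. By \eqref{P}, the last term equals
\[
\beta\rr^{ij}\left(\sigma\bar\nabla_i\bar\nabla_jP+2\bar\nabla_i\sigma\bar\nabla_jP\right)+P(P+a\rho).
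\]
So at a spatial minimum of $P$ we have $\partial_tP\geq P^2-a\rho^2\geq P^2-C_0^2$. The function $y=-C_0-(t-t_0)^{-1}$ satisfies $y'<y^2-C_0^2$ and tends to $-\infty$ at $t_0$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:eps}
Let $K_0\in\Fo$ and $B\subseteq K_0\subseteq(1+\varepsilon)B$, where $(1+\varepsilon)^h\leq\frac{17}{16}$. Then $T\geq1/h$, and for every $k$,
\[
\left\|(1-ht)^{-1/h}s(\cdot,t)-1\right\|_{C^k}\leq C_k\sqrt\varepsilon\qquad\text{for }\tfrac12\leq ht\leq\tfrac78 ,
\]
where $C_k$ depends only on $n,\beta,k$.
\end{lemma}
\begin{proof}
Comparison with balls gives $T\geq1/h$ and
\begin{equation}\label{balls}
(1-ht)^{1/h}\leq s(\cdot,t)\leq((1+\varepsilon)^h-ht)^{1/h}.
\end{equation}
By Lemma \ref{lem:est}(i), $\rho$ and $\sigma$ are at most $C$ for $\frac1{16}\leq ht\leq\frac78$. By Lemma \ref{lem:harnack}, $\partial_t\log\sigma\geq-C$ for $\frac18\leq ht\leq\frac78$. For each $z$, \eqref{balls} gives
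\[
s\left(z,\tfrac1{8h}\right)-s\left(z,\tfrac1{4h}\right)\geq\left(\tfrac78\right)^{1/h}-\left(\tfrac{13}{16}\right)^{1/h}>0 .
\]
Thus $\sigma(z,t)\geq c$ at some time with $\frac18\leq ht\leq\frac14$. Consequently $\sigma\geq c$ everywhere for $\frac14\leq ht\leq\frac78$. Lemma \ref{lem:est}(ii) now bounds all derivatives of $s$ for $\frac12\leq ht\leq\frac78$. It remains to interpolate between these bounds and \eqref{balls}.
\end{proof}

\begin{proposition}\label{prop:close}
There are $\eta_0>0$ and functions $\delta_k:(0,\eta_0]\to(0,\infty)$, with $\delta_k(\eta)\to0$ as $\eta\to0$, for which the following holds. Let $\{K_t\}$ be a solution, not necessarily smooth, and let $t_1<t_2<T$ and $\eta\leq\eta_0$ satisfy
\[
V(K_{t_1})^{2\beta}>4V(K_{t_2})^{2\beta},\qquad m(K_{t_2})<1,\qquad m(K_{t_2})-m(K_{t_1})<\eta .
\]
Then $K_{t_2}\in\Fo$, and there is $A\in GL(n+1)$ with $\|s_{AK_{t_2}}-1\|_{C^k}\leq\delta_k(\eta)$ for all $k$.
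\end{proposition}
\begin{proof}
Assume first that the solution is smooth. The times at which $(V(K_t)/V(K_{t_2}))^{2\beta}$ lies in $[3,4]$ correspond to an $\ell$-interval of fixed length. By \eqref{dm}, $\D\leq C\eta$ at one of these times. By Lemma \ref{lem:rigid} and \eqref{inv}, we may assume that this time is $0$ and that $B\subseteq K_0\subseteq(1+\varepsilon)B$, where $\varepsilon=\varepsilon(\eta)\to0$ as $\eta\to0$.

By \eqref{balls}, $(V(K_t)/V(K_0))^{2\beta}$ differs from $1-ht$ by at most $C\varepsilon$ for $0\leq ht\leq\frac78$. This ratio is decreasing, and at $t_2$ it lies in $[\frac14,\frac13]$. So $\frac12\leq ht_2\leq\frac78$ if $\eta_0$ is small, and Lemma \ref{lem:eps} gives the estimate. We take $\eta_0$ so small that the principal radii of $AK_{t_2}$ lie in $[\frac12,2]$.

In general, smooth solutions $K_t^j$ that approximate $K_t$ satisfy the hypotheses for large $j$. The corresponding maps $A_j$ and their inverses are bounded, because $K^j_{t_2}\to K_{t_2}\in\Co$. We conclude by passing to a subsequence.
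\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $\LL:=\bar\Delta+2(n+1)$. On spherical harmonics of degree $j$, the operator $\beta\LL$ has the eigenvalue $\nu_j=\beta(2(n+1)-j(j+n-1))$. Thus
\[
\nu_0=h,\quad\nu_1=(n+2)\beta,\quad\nu_2=0,\quad\nu_3=-(n+4)\beta,\quad\nu_4=-(2n+10)\beta .
\]
If $s=1+u$ and $u$ is small in $C^2$, then
\begin{equation}\label{lin}
\log\kappa=-\LL u+O(u^2+|\bar\nabla^2u|^2).
\end{equation}
The first inequality below is of \L ojasiewicz--Simon type \cite{Simon}. Here it has an elementary proof.

\begin{lemma}\label{lem:loj}
There is $\delta>0$ such that, if $K\in\Fo$ and $\|s_K-1\|_{C^3}\leq\delta$, then
\[
|m(K)|\leq C\D(K),\qquad\osc\log\kappa\leq C\D(K)^{\frac1{n+2}}.
\]
\end{lemma}
\begin{proof}
The number $\D\langle\kappa\rangle\langle\kappa^\beta\rangle$ is the covariance of $\kappa$ and $\kappa^\beta$. Writing it as a double integral, and using that $\kappa$ and $sS_n$ are close to $1$, we get
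\begin{equation}\label{var}
\D\geq c\iint\left(\log\kappa(z)-\log\kappa(z')\right)^2dz\,dz'.
\end{equation}
Since $\log\kappa$ has a bounded Lipschitz constant, the right-hand side is at least $c(\osc\log\kappa)^{n+2}$. This proves the second inequality.

For a symmetric matrix $A$ near the identity $I$, project $s_{AK}-1$ onto the spherical harmonics of degrees $0$ and $2$. When $K=B$, the differential of this map at $A=I$ is the isomorphism $H\mapsto\langle Hz,z\rangle$. By the implicit function theorem there is $A$, with $|A-I|\leq C\delta$, for which the projection vanishes. Since $m$ and $\D$ are invariant, we may replace $K$ by $AK$. Then $u:=s_K-1$ is orthogonal to these harmonics, and $\|u\|_{C^2}\leq C\delta$.

As $u$ has mean zero, the linear terms in the expansions of $V$ and $V^\ast$ vanish. Hence $|m|\leq C\|u\|_{H^2}^2$. On the other hand, $\LL u$ has mean zero and $\|\LL u\|_{L^2}\geq c\|u\|_{H^2}$. The error in \eqref{lin} has $L^2$ norm at most $C\delta\|u\|_{H^2}$. So for small $\delta$, \eqref{var} gives $\D\geq c\|u\|_{H^2}^2$.
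\end{proof}

For a smooth solution with maximal time $T$, put
\[
\tau:=-\frac1h\log(h(T-t)),\qquad\tilde s:=e^\tau s,\qquad\tilde\rho:=h(T-t)\rho .
\]
Then $\tilde\rho$ is the function $\rho$ of the rescaled body $e^\tau K_t$. By \eqref{flow} and \eqref{minmax},
\begin{equation}\label{norm}
\partial_\tau\tilde s=\tilde s(1-\tilde\rho),\qquad\min\tilde\rho\leq1\leq\max\tilde\rho .
\end{equation}
The next proposition treats both ends of the time interval. The end $\tau\to-\infty$ will be used for ancient solutions.

\begin{proposition}\label{prop:exp}
Let $\{K_t\}$ be a smooth solution. Suppose that, as $\tau\to+\infty$ or as $\tau\to-\infty$, there are $A_t\in GL(n+1)$ with $s_{A_tK_t}\to1$ in $C^\infty$. After applying one fixed element of $SL(n+1)$ to the solution, the function $u:=\tilde s-1$ satisfies the following in every $C^k$ norm.
\begin{enumerate}
\item[(i)] In the case $\tau\to+\infty$, we have $u=O(e^{\nu_3\tau})$. If the solution is origin-symmetric, then $u=O(e^{\nu_4\tau})$.
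\item[(ii)] In the case $\tau\to-\infty$, there are $y\in\mathbb R^{n+1}$ and $t_0\in\mathbb R$ such that
\[
u=e^{\nu_1\tau}\langle y,z\rangle+t_0e^{h\tau}+O(e^{2\nu_1\tau}).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
All limits are taken at the end under consideration. By invariance, $m\to0$ and $\osc\log\kappa\to0$. So $\tilde\rho\to1$ by \eqref{norm}, and $d\ell/d\tau=(n+1)\langle\tilde\rho\rangle\to n+1$. Near this end, Lemma \ref{lem:loj} and \eqref{dm} give
\[
\frac{dm}{d\tau}\geq c\D\geq c'|m| .
\]
Being monotone with limit zero, $m$ is non-positive in case (i) and non-negative in case (ii). In both cases $|m|$, and therefore $\int_\tau^{\tau+1}\D$, decays exponentially in $|\tau|$.

By \eqref{norm} and Lemma \ref{lem:loj}, $|\partial_\tau\log\tilde s|\leq C\D^{1/(n+2)}$. H\"older's inequality on unit intervals now shows that $\log\tilde s$ converges uniformly, at an exponential rate, to $\log s_E$ for some $E\in\Co$. It follows that the matrices $e^{-\tau}A_t$ and their inverses are bounded. Hence $E$ is an origin-centered ellipsoid, and $\tilde s$ is bounded in every $C^k$. By interpolation, there is $\mu>0$ with $\tilde s-s_E=O(e^{-\mu|\tau|})$ in every $C^k$. Since $\tilde\rho\to1$, we have $V(E)=\omega$. So we may assume that $E=B$.

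By \eqref{lin} and \eqref{norm},
\[
\partial_\tau u=\beta\LL u+Q,\qquad\|Q\|_{C^k}\leq C_k\|u\|^2_{C^{k+2}}.
\]
Suppose that $u=O(e^{\nu\tau})$ in every $C^k$, where $\nu\tau\to-\infty$ and $2\nu$ is not one of the $\nu_j$. We claim that
\begin{equation}\label{boot}
u=\sum_je^{\nu_j\tau}Y_j+O(e^{2\nu\tau})
\end{equation}
in every $C^k$. Here $Y_j$ is a spherical harmonic of degree $j$, and the sum is over the $\nu_j$ strictly between $0$ and $2\nu$.

To see this, write $u=u_++u_-$, where $u_+$ consists of the finitely many components with $\nu_j>2\nu$. Apply the variation of constants formula to each part. In case (i), integrate the forcing term of $u_-$ from a finite time and that of $u_+$ from $+\infty$. In case (ii), integrate the forcing term of $u_+$ from a finite time and that of $u_-$ from $-\infty$. Since $Q=O(e^{2\nu\tau})$, all these integrals are $O(e^{2\nu\tau})$ in every Sobolev norm. What remains solves the homogeneous equation and tends to zero. This proves \eqref{boot}.

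Start with $|\nu|=\mu$, decreasing $|\nu|$ slightly whenever $2\nu$ is an eigenvalue. Each application of \eqref{boot} doubles the rate until a non-zero term appears in the sum. In case (i) this yields $u=O(e^{\nu_3\tau})$. If $u$ is even, then $Y_3=0$, and we reach $\nu_4$. In case (ii) we reach $u=O(e^{\nu_1\tau})$. As $\nu_1<\nu_0<2\nu_1$, one more application of \eqref{boot} gives the stated expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $m(K_{t_0})>0$ for some $t_0$. By Proposition \ref{prop:mono},
\[
V(K_t)^\gamma\geq\mathcal E(K_t)\geq\mathcal E(K_{t_0})>0\qquad\text{for }t\geq t_0 .
\]
So the nested bodies $K_t$ converge to a body of positive volume. By Lemma \ref{lem:general}, the origin lies on its boundary and $V(K_t^\ast)\to\infty$. This is (b).

Otherwise $m(K_t)\leq0$ for all $t$. Then $m(K_t)$ has a finite limit, and $V(K_t^\ast)\to\infty$ forces $V(K_t)\to0$. For $t_2$ close to $T$, choose $t_1$ with $V(K_{t_1})^{2\beta}=5V(K_{t_2})^{2\beta}$. As $t_2\to T$ we have $t_1\to T$, and so $m(K_{t_2})-m(K_{t_1})\to0$. By Proposition \ref{prop:close}, the solution is eventually smooth and satisfies the hypothesis of Proposition \ref{prop:exp} as $\tau\to+\infty$. Since
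\[
e^{\nu_3\tau}=(h(T-t))^{\frac{n+4}{2(n+1)}},\qquad e^{\nu_4\tau}=(h(T-t))^{\frac{n+5}{n+1}},
\]
we obtain (a), with the better exponent for origin-symmetric solutions.

Finally, if $K_0$ is origin-symmetric, then so is each $K_t$, by \eqref{inv}. The Blaschke--Santal\'o inequality then excludes (b).
\end{proof}

\section{Choosing the origin}
The existence of a center follows from a topological argument in the spirit of Wa\.zewski's retract method \cite{W}. It works equally well for the polar bodies.

\begin{lemma}\label{lem:top}
Let $K$ be a convex body with interior $U$. Define a family $\{L^x\}_{x\in U}$ either by $L^x:=K-x$ or by $L^x:=(K-x)^\ast$. Then, for some $x\in U$, the solution starting at $L^x$ satisfies Theorem \textup{\ref{thm:main}(a)}.
\end{lemma}
\begin{proof}
Suppose that all these solutions satisfy (b). Then, for each $x$, the set
\[
I_x:=\{t\in[0,T(L^x)):m(L^x_t)>0\}
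\]
is a non-empty interval. By Lemma \ref{lem:general}, any $t\in I_x$ also belongs to $I_{x'}$ for $x'$ near $x$. By \eqref{cone}, $0\in I_x$ for all $x$ outside a compact subset of $U$. A partition of unity therefore yields a continuous function $t(x)\in I_x$ that vanishes near $\partial K$.

Let $G(x)$ be the centroid of $L^x_{t(x)}$. The map $G:U\to\mathbb R^{n+1}$ is continuous. It has no zero, by the Blaschke--Santal\'o inequality.

For the first family, $G(x)=x_0-x$ near $\partial K$, where $x_0$ is the centroid of $K$. For the second family, $G(x)$ is, near $\partial K$, a positive multiple of the gradient of the strictly convex function $x\mapsto V((K-x)^\ast)$. In this case let $x_0$ be the minimum point of that function, which is the Santal\'o point of $K$. In both cases, $\langle G(x),x-x_0\rangle$ has a fixed non-zero sign on the boundary of a slightly smaller homothetic copy of $K$ about $x_0$. So $G$ has Brouwer degree $\pm1$ on this copy and must vanish somewhere, a contradiction.
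\end{proof}

Polarity inverts the centro-affine curvature \cite{Hug}, and the radial function of a body is the reciprocal of the support function of its polar. So polarity takes solutions of \eqref{flow} to solutions of $\partial_ts=s\kappa^{-\beta}$, as observed in \cite{S}. The second family in Lemma \ref{lem:top} thus gives the following. For $\beta=1$ it was proved in \cite{I16}, with $x$ the Santal\'o point.

\begin{corollary}
Let $\beta>0$ and $K\in\Fo$. There is an interior point $x$ of $K$ for which the solution $\{K_t\}_{[0,T)}$ of $\partial_ts=s\kappa^{-\beta}$ starting at $K-x$ has the following property: $(h(T-t))^{1/h}K_t$ converges in $C^\infty$ to an origin-centered ellipsoid.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:center}]
Existence is contained in Lemma \ref{lem:top}. From now on $\partial K$ is smooth and positively curved. If two smooth solutions have the same maximal time, then, as in \eqref{diff}, the difference $w$ of their rescaled support functions satisfies
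\begin{equation}\label{diffn}
\partial_\tau w=\A^{ij}\rr[w]_{ij}+bw,\qquad\A^{ij}=\beta\int_0^1\sigma\rr^{ij}\,d\vartheta,\quad b=1-a\int_0^1\rho\,d\vartheta .
\end{equation}
The integrands are now evaluated between the rescaled bodies. If both solutions satisfy (a) with the same ellipsoid, then $b\to1-a=(n+2)\beta>0$.

\emph{Reflections.} We use the Aleksandrov reflection method, as in Chow and Gulliver \cite{CG}. Suppose that a center does not lie on the mirror of an affine reflection preserving $K$. After an affine change of coordinates, the center is the origin, and the reflection is the orthogonal one in $\{x_1=d\}$ with $d>0$. Let $\Theta$ be the orthogonal reflection in $\{x_1=0\}$, so that $s_K-s_K\circ\Theta=2dz_1$.

The function $w:=\tilde s-\tilde s\circ\Theta$ solves \eqref{diffn} and vanishes on $\{z_1=0\}$. At the initial time $\tau_0$ it equals $c_0z_1$ with $c_0>0$. Since $\rr[z_1]=0$, the maximum principle on the hemisphere $\{z_1\geq0\}$ gives
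\begin{equation}\label{sub}
w(z,\tau)\geq c_0z_1\exp\int_{\tau_0}^\tau\min b(\cdot,\tau')\,d\tau' .
\end{equation}
In particular, the limit $s_E-s_E\circ\Theta$ is non-negative on this hemisphere. The map $z\mapsto-\Theta z$ preserves the hemisphere and changes the sign of the limit. So the limit vanishes, that is, $\Theta E=E$. But then $b\to(n+2)\beta$, and \eqref{sub} contradicts $w\to0$.

\emph{The case $n=1$.} Let $x\neq y$ be two centers. Choose $\lambda>0$ so that the solutions starting at $K-x$ and $\lambda(K-y)$ have the same maximal time. Initially, $w$ is a non-zero multiple of
\[
(\lambda-1)s_{K-x}(z)+\lambda\langle x-y,z\rangle .
\]
The zeros of this function correspond to the points where a line meets the strictly convex curve $\partial(K-x)^\ast$. So there are at most two. By the Sturmian theorem for linear parabolic equations on the circle \cite{Ang}, at every later time $w$ is not identically zero and changes sign at most twice.

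The difference of the support functions of two distinct origin-centered ellipses of equal area changes sign four times. Hence the two limit ellipses coincide, and we may assume that they are the unit disk. With $\theta$ the angle on $\mathbb S^1$, equation \eqref{diffn} reads
\[
w_\tau=\A(w_{\theta\theta}+qw),\qquad q:=1+b/\A .
\]
By Theorem \ref{thm:main}, $\A-\beta$, $q-4$ and all their derivatives are $O(e^{-\mu\tau})$ for some $\mu>0$.

We next bound the frequency of $w$ by the usual log-convexity argument. Put
\[
I:=\int\frac{w^2}{\A}\,d\theta,\qquad J:=\int(w_\theta^2-qw^2)\,d\theta=-\int\frac{ww_\tau}{\A}\,d\theta .
\]
Then
\[
I'=-2J+O(e^{-\mu\tau})I,\qquad J'=-2\int\frac{w_\tau^2}{\A}\,d\theta+O(e^{-\mu\tau})I .
\]
By the Cauchy--Schwarz inequality, $(J/I)'\leq O(e^{-\mu\tau})(1+|J/I|)$. Since $J/I$ is bounded below, it is bounded. Therefore the functions $w/\|w\|_{L^2}$ are bounded in $H^1$, and so precompact in $C^0$.

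Each element $f$ of their closure is non-zero and changes sign at most twice. So there is a non-zero trigonometric polynomial $Y$ of degree at most one with $fY\geq0$, and then $\int fY>0$. Let $\Pi$ be the projection onto the span of $1,\cos\theta,\sin\theta$. By compactness, $\|\Pi w\|_{L^2}\geq c_1\|w\|_{L^2}$ for all $\tau$, with some $c_1>0$. Integration by parts gives
\[
\partial_\tau\Pi w=\beta\LL\,\Pi w+O\big(e^{-\mu\tau}\|w\|_{L^2}\big).
\]
On the range of $\Pi$ we have $\beta\LL\geq3\beta$. Thus the positive function $\|\Pi w\|_{L^2}$ is eventually increasing. This contradicts $w\to0$.
\end{proof}

\section{Ancient solutions}
\begin{proof}[Proof of Theorem \ref{thm:ancient}]
\emph{Asymptotics.} Let $\{K_t\}_{(-\infty,T)}\subset\Fo$ be a maximal ancient solution, and translate time so that $T=0$. By \eqref{life} and the lower bound for $m$ in \eqref{john}, $V(K_t)\to\infty$ as $t\to-\infty$. Also, $m(K_t)$ has a finite limit as $t\to-\infty$. This limit is at most zero, since otherwise $\mathcal E(K_t)\to+\infty$ as $t\to-\infty$, contrary to Proposition \ref{prop:mono}.

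Therefore Proposition \ref{prop:close} applies, with $\eta\to0$ as $t_2\to-\infty$. So does Proposition \ref{prop:exp}(ii). With $R=R(t):=(-ht)^{1/h}=e^{-\tau}$, we obtain, after a linear transformation,
\[
s(z,t)=R\left(1+R^{-\nu_1}\langle y,z\rangle+t_0R^{-h}+O(R^{-2\nu_1})\right).
\]
Note that $R(t+t_0)=R(1-t_0R^{-h}+O(R^{-2h}))$ and $\nu_1<h<2\nu_1$. So replacing $s(\cdot,t)$ by $s(\cdot,t+t_0)$ leads to
\begin{equation}\label{anc}
s(z,t)=R\left(1+R^{-\nu_1}\langle y,z\rangle+O(R^{-2\nu_1})\right)\quad\text{as }t\to-\infty .
\end{equation}

\emph{Uniqueness.} Let $s_1$ and $s_2$ be solutions satisfying \eqref{anc} with the same $y$. For fixed $\delta>0$,
\[
s_1(\cdot,t-\delta)-s_2(\cdot,t)=R\left(\delta R^{-h}+O(R^{-2\nu_1})\right),
\]
which is positive for all sufficiently negative $t$. By comparison it is non-negative as long as both solutions exist. Letting $\delta\to0$ and exchanging the roles of the two solutions, we get $s_1=s_2$.

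Thus $y$ determines the solution, and $y=0$ gives the shrinking ball. Under \eqref{inv}, an orthogonal map $O$ replaces $y$ by $Oy$, and dilation by $\lambda$ replaces $y$ by $\lambda^{\nu_1}y$. Hence all solutions with $y\neq0$ are equivalent, and each is invariant under the orthogonal maps fixing $y$.

By Proposition \ref{prop:close}, $m(K_t)\to0$ as $t\to-\infty$, so $m\geq0$ throughout. If the solution satisfies (a), then $m\equiv0$ and $\D\equiv0$. By \eqref{cov} and Theorem \ref{thm:petty}, it then consists of origin-centered ellipsoids. Any other ancient solution therefore satisfies (b).

\emph{Existence.} Fix $\eta<\min\{\eta_0,1\}$ so small that $\delta_2(\eta)\leq\frac14$. Let $K_t^j$ be the solution starting at $B+y_j$, where $0\neq y_j\to0$. Then $m(K_0^j)>0$ and $m(K_0^j)\to0$. By Theorem \ref{thm:main}, for large $j$ there is a time $t_j$ with $m(K^j_{t_j})=\eta/2$. Since $m$ vanishes along the shrinking ball, Lemma \ref{lem:general} gives $V(K_{t_j}^j)\to0$.

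Let $t_j'<t_j$ be the time at which $V^{2\beta}$ has fallen to one fifth of its initial value. By Proposition \ref{prop:close}, each $K^j_t$ with $t\in[t_j',t_j]$ has a linear image satisfying $\|s-1\|_{C^k}\leq\delta_k(\eta)$ for all $k$. In particular, the invariant quantity $\rho V^{2\beta}$ is bounded by a constant. By \eqref{vol}, $|\frac d{dt}V^{2\beta}|\leq C$ on this interval.

Using \eqref{inv} and a time translation, arrange that $t_j=0$ and that $K_0^j$ itself satisfies these $C^k$ bounds. The ratio of the volumes at $t_j'$ and at $0$ tends to infinity, so now $t_j'\to-\infty$. On each bounded interval of negative times, the bodies $K_t^j$ contain $\frac12B$ and have bounded volume. So they are uniformly bounded, and the normalizing linear maps and their inverses are bounded as well.

A subsequence therefore converges smoothly to a solution $\{K_t\}_{(-\infty,0]}\subset\Fo$ with $m(K_0)=\eta/2>0$. Its maximal extension is an ancient solution that is not equivalent to the shrinking ball.
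\end{proof}

\end{document}
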